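\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cP}{\mathcal{P}}

\title{Simple surfaces are boundary distance rigid:\\ an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Pestov and Uhlmann that a compact simple surface is determined by the distances between its boundary points. The conformal structure is read off from one integral over the boundary of the unit circle bundle. The proof uses neither microlocal analysis nor any injectivity theorem for the geodesic X-ray transform.
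\end{abstract}

\section{Introduction and statement of the results}

The boundary rigidity problem asks whether a compact Riemannian manifold $(M,g)$ can be recovered from the restriction of its distance function $d_g$ to $\partial M\times\partial M$. Pulling $g$ back by a diffeomorphism that fixes every boundary point does not change these data, so uniqueness is meant modulo such diffeomorphisms.

Some hypothesis on $g$ is needed, since the shortest paths between boundary points may miss an open set. The manifold is called {\bf simple} if its boundary is strictly convex and, for each $x\in M$, the map $\exp_x$ is a diffeomorphism of its domain onto $M$. Thus any two points are joined by exactly one geodesic, which depends smoothly on them. This is the standard notion, and the one used in \cite{PU}. Michel \cite{Mi} conjectured that simple manifolds are boundary distance rigid. Early cases were domains in a two dimensional open hemisphere \cite{Mi}, Euclidean domains \cite{Gr} and negatively curved surfaces \cite{C1}, \cite{O}. Pestov and Uhlmann \cite{PU} proved the conjecture in dimension two.

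\begin{theorem}\label{main}
Let $g_1,g_2$ be simple metrics on a compact surface $M$, and suppose that $d_{g_1}=d_{g_2}$ on $\partial M\times\partial M$. Then $g_2=\psi^*g_1$ for a diffeomorphism $\psi:M\to M$ with $\psi|_{\partial M}=\Id$.
\end{theorem}

The proof in \cite{PU} rests on the surjectivity of the adjoint of the geodesic X-ray transform, obtained from pseudodifferential calculus and the injectivity of the transform on functions. It also uses the injectivity of the transform on solenoidal one-forms, a theorem on Whitney folds, a commutator formula for the Hilbert transform, and the solution of the Calder\'on problem for surfaces. The later accounts \cite[Chapter 11]{PSU} and \cite[Section 2]{BMP} reorganize the argument around fibrewise holomorphic functions, and in \cite{BMP} the Riemann mapping theorem takes the place of the Calder\'on problem. They still depend on the surjectivity, injectivity and fold theorems. Another proof \cite{EL} deduces Theorem \ref{main} from the marked length spectrum rigidity of Anosov surfaces \cite{GLP}.

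The proof given here needs none of these results. Besides the basic geometry recalled in Section 2 and elementary complex analysis, it uses only Riesz's theorem that the identity plus a compact operator has a range of finite codimension.

A simple surface is a disc. We orient it, and let $s\in\mathbb{R}/L\mathbb{Z}$ be the positively oriented arclength on $\partial M$. Write $\Omega(M)$ for the unit circle bundle. A point of $\partial\Omega(M)$ has coordinates $(s,\vartheta)$, where $\vartheta$ is the angle from $\partial_s$ to the vector. The vector points inward if $0<\vartheta<\pi$ and outward if $-\pi<\vartheta<0$. The {\bf scattering relation} $\alpha_g$ sends an inward vector to the velocity with which its geodesic leaves $M$. When two metrics induce the same arclength on $\partial M$, we compare their scattering relations in the coordinates $(s,\vartheta)$.

\begin{lemma}\label{scat}
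For a simple surface, the boundary distances determine the arclength on $\partial M$ and the map $\alpha_g$. This map is a diffeomorphism from the inward vectors onto the outward vectors, and it preserves the measure $|\sin\vartheta|\,ds\,d\vartheta$.
\end{lemma}

As in \cite{PU}, we first recover the conformal class and then the conformal factor.

\begin{theorem}\label{conf}
Let $g_1,g_2$ be simple metrics on a compact surface $M$ with the same boundary arclength and the same scattering relation. Then $\psi^*g_1=\rho^2g_2$ for a smooth function $\rho>0$ and a diffeomorphism $\psi:M\to M$ with $\psi|_{\partial M}=\Id$.
\end{theorem}

\begin{lemma}[Mukhometov \cite{Mu}]\label{factor}
If $g$ and $\rho^2g$, with $\rho>0$, are simple metrics on $M$ with the same boundary distances, then $\rho=1$.
\end{lemma}

Theorem \ref{main} follows from these three statements. Indeed, Lemma \ref{scat} and Theorem \ref{conf} provide $\psi$ and $\rho$. The metric $\psi^*g_1=\rho^2g_2$ is simple and has the same boundary distances as $g_2$, so $\rho=1$.

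We turn to Theorem \ref{conf}. Let $z$ be an orientation preserving conformal diffeomorphism of $(M,g)$ onto the closed unit disc. By means of $dz$ we regard a unit vector as a complex number $\xi$. The Fourier series of $u\in C^1(\Omega(M))$ along the fibres can then be written as
\begin{equation}\label{fourier}
u=\sum_{k\in\mathbb{Z}}u_k\,\xi^k,
\end{equation}
where the $u_k$ are functions on $M$.

\begin{definition}
For $m=0,1$, let $\cA_m(g)$ be the space of functions $u\in C^1(\Omega(M))$ that are constant along the geodesic flow and have $u_k=0$ for $k<m$. We call them holomorphic first integrals.
\end{definition}

The first ingredient is a supply of such functions.

\begin{theorem}\label{exist}
Let $(M,g)$ be a simple surface and $m\in\{0,1\}$. There is a nonzero polynomial $p$ such that, for every $n\ge0$, some $u\in\cA_m(g)$ has $u_m=p(z)z^n$.
\end{theorem}

The second ingredient is the only place in the proof of Theorem \ref{conf} where the two geodesic flows are compared.

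\begin{theorem}\label{moment}
Let $g_1,g_2$ be as in Theorem \ref{conf}, with conformal coordinates $z$ and $w$ respectively. If $u\in\cA_0(g_1)$ and $v\in\cA_1(g_2)$, then
\[
\int_{\partial M}u_0\,v_1\,dw=0 .
\]
\end{theorem}

The last ingredient concerns only functions on the circle.

\begin{lemma}\label{circle}
Let $h$ be an orientation preserving diffeomorphism of the unit circle, and $F$ a continuous function on the circle with finitely many zeros. If
\begin{equation}\label{moments}
\int_{|z|=1}F(z)\,h(z)^l\,z^n\,dz=0\qquad\text{for all } l,n\ge0,
\end{equation}
then $h$ is the restriction of a M\"obius automorphism of the disc.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{conf}]
Apply Theorem \ref{exist} to $g_1$ with $m=0$ and to $g_2$ with $m=1$, and call the resulting polynomials $p$ and $q$. Theorem \ref{moment} gives
\[
\int_{\partial M}p(z)z^n\,q(w)w^l\,dw=0,\qquad l,n\ge0 .
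\]
On $\partial M$ we have $w=h(z)$ for an orientation preserving diffeomorphism $h$ of the circle. Thus (\ref{moments}) holds with $F=p(z)\,q(h(z))\,w'(s)/z'(s)$, which has finitely many zeros. By Lemma \ref{circle}, $h$ extends to a M\"obius automorphism $\Phi$ of the closed disc. The map $\psi=z^{-1}\circ\Phi^{-1}\circ w$ is a conformal diffeomorphism from $(M,g_2)$ to $(M,g_1)$, and it is the identity on $\partial M$.
\end{proof}

\begin{remark}\rm
Suppose also that $g_1=g_2$ at the points of $\partial M$. In Theorem \ref{conf} we then have $\rho=1$ on $\partial M$. Moreover $d\psi=\Id$ there, since $d\psi$ fixes the unit tangent and hence the inner unit normal. By the conformal invariance of harmonic functions, the two Dirichlet-to-Neumann maps agree. So these further conclusions of \cite{PU} follow as well.
\end{remark}

Several of the ideas above come from earlier work. Recovering the conformal class from first integrals is the strategy of \cite{PU}. Its formulation through the algebra of holomorphic first integrals, and the truncation of Fourier series in Section 3, can be found in \cite{BP} and \cite{BMP}. Theorem \ref{exist} is known with $p=1$ (see \cite[Section 2]{BMP}), as a consequence of the surjectivity theorems that we wish to avoid. Our compact operator is a variant of the operator $W$ of \cite{PU2} and of its analogues in \cite{Mo}. The fibre integration in Theorem \ref{moment} is the one in the pairing formula of Guillarmou, Lefeuvre and Paternain \cite{GLP}, who apply it to one invariant distribution over a closed geodesic. Lemma \ref{scat} goes back to \cite{Mi}, Lemma \ref{circle} is a standard kind of argument in function algebras, and our proof of Lemma \ref{factor} is essentially Croke's \cite{C2}.

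Two points appear to be new, and they account for the simplification. First, we multiply first integrals of the \emph{two different metrics} on the boundary. No function has to be carried from one surface into the interior of the other, which was the purpose of the fold theorem and of injectivity on one-forms. Second, because first integrals can be multiplied, it is enough to construct them up to finite codimension. The resulting factor $p$ does no harm, and so we never need to prove that an operator is injective.

The paper is organized as follows. Section 2 fixes the notation and states the standard facts that we use. Theorem \ref{exist} is proved in Section 3, Lemma \ref{scat} and Theorem \ref{moment} in Section 4, and Lemmas \ref{circle} and \ref{factor} in Section 5.

\section{Preliminaries and notation}

Metrics and diffeomorphisms are smooth up to the boundary, and functions are complex valued. We use the following facts about a simple surface $(M,g)$; see \cite[Chapter 3]{PSU}.

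\begin{itemize}
\item[(a)] $M$ is diffeomorphic to the closed disc. Its geodesics minimize length. Every nontrivial maximal geodesic has finite length and meets $\partial M$ only at its two endpoints, transversally.
\item[(b)] (Uniformization.) There is an orientation preserving diffeomorphism $z$ of $M$ onto the closed unit disc in which $g=e^{2\lambda}|dz|^2$.
\item[(c)] Identify $M$ with this disc and extend $\lambda$ smoothly to $\C$. Then $M$ lies in the interior $N^\circ$ of a compact domain $N\subset\C$ on which $g$ is simple.
\item[(d)] (Santal\'o's formula.) If $\gamma_{s,\vartheta}$ is the maximal geodesic with initial vector $(s,\vartheta)$ and $dA$ is the area element, then for $f\in C(M)$
\[
\int_0^L\!\!\int_0^\pi\Big(\int_{\gamma_{s,\vartheta}}f\,dt\Big)\sin\vartheta\,d\vartheta\,ds=2\pi\int_Mf\,dA .
\]
\end{itemize}

On $\Omega(N)$ we use the coordinates $(z,\theta)$ in which $\xi=e^{-\lambda+i\theta}$. Let $\varphi_t$ be the geodesic flow, $\gamma(z,\theta,t)$ the base point of $\varphi_t(z,\theta)$, and $\tau(z,\theta)$ the exit time from $N$. By transversality, $\tau$ is smooth for $z\in N^\circ$. Let $\cH$ be the geodesic vector field, that is, the horizontal lift of $\xi$, and let $\cH_\perp$ be the horizontal lift of $i\xi$. In terms of the Guillemin--Kazhdan operators \cite{GK}
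\[
\eta_+=\xi\,(\partial_z+i\lambda_z\partial_\theta),\qquad
\eta_-=\bar\xi\,(\partial_{\bar z}-i\lambda_{\bar z}\partial_\theta),
\]
we have $\cH=\eta_++\eta_-$ and $\cH_\perp=i(\eta_+-\eta_-)$. Hence
\begin{equation}\label{eta}
\cH+i\cH_\perp=2\eta_- .
\end{equation}
For a function $f=f(z)$, direct differentiation gives
\begin{equation}\label{modes}
\eta_+(f\xi^k)=(f_z-2k\lambda_zf)\,\xi^{k+1},\qquad
\eta_-(f\xi^k)=e^{-2\lambda}f_{\bar z}\,\xi^{k-1}.
\end{equation}

Let $\kappa$ be the Gaussian curvature, and define $j(z,\theta,t)$ by
\[
\ddot j+\kappa(\gamma)\,j=0,\qquad j|_{t=0}=0,\qquad \dot j|_{t=0}=1,
\]
where a dot denotes $\partial_t$. The Jacobi field $\partial_\theta\gamma$ equals $j\,i\dot\gamma$, and its covariant derivative is $\dot j\,i\dot\gamma$. These are the horizontal and vertical components of $\partial_\theta\varphi_t$. Therefore, for $b\in C^1(\Omega(N))$,
\begin{equation}\label{jacobi}
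\partial_\theta(b\circ\varphi_t)=j\,(\cH_\perp b)\circ\varphi_t+\dot j\,(\partial_\theta b)\circ\varphi_t .
\end{equation}
Since $N$ is simple, $j>0$ for $0<t\le\tau$, and $(t,\theta)$ are global polar coordinates about $z$, with $dA=j\,dt\,d\theta$. Since $\ddot j|_{t=0}=0$, Taylor's formula gives
\begin{equation}\label{taylor}
j=t+t^3a(z,\theta,t)\qquad\text{with $a$ smooth.}
\end{equation}

Finally, by the Cauchy--Schwarz inequality, the sum of the absolute values of the terms of (\ref{fourier}) converges uniformly on $\Omega(M)$ when $u$ is $C^1$. So such series may be multiplied term by term. If $u$ is $C^2$, the same applies to its first derivatives, and every subseries of (\ref{fourier}) converges in $C^1(\Omega(M))$.

\section{Holomorphic first integrals}

This section contains the proof of Theorem \ref{exist}. Fix $m\in\{0,1\}$ and a function $\chi\in C_0^\infty(N^\circ)$ equal to $1$ on $M$. Let $E$ be the Banach space of $C^3$ functions on $\C$ that vanish outside $\operatorname{supp}\chi$. For $f\in E$ put
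\[
b=f\xi^m,\qquad U=b-i\int_0^\tau(\cH_\perp b)\circ\varphi_t\,dt .
\]
The function $U$ is $C^2$ on $\Omega(N^\circ)$. Applying $\cH$ to the integral gives $-\cH_\perp b$, so by (\ref{eta}) and (\ref{modes})
\begin{equation}\label{transport}
\cH U=2\eta_-b=2e^{-2\lambda}f_{\bar z}\,\xi^{m-1}.
\end{equation}

\begin{lemma}\label{compact}
The coefficient of $\xi^m$ in $U$ has the form $U_m=f+Kf$, where $\chi K$ is a compact linear operator on $E$.
\end{lemma}

\begin{proof}
Fix $z\in N^\circ$ and let $B=b\circ\varphi_t$. This function vanishes near $t=\tau$. We extend it by zero to $t\geq\tau$, and do the same with the other integrands below. As $\partial_\theta b=imb$, formula (\ref{jacobi}) gives
\[
(\cH_\perp b)\circ\varphi_t=\frac{\partial_\theta B-im\,\dot j\,B}{j},\qquad t>0 .
\]
For fixed $t>0$, integration by parts in $\theta$ yields
\[
\int_0^{2\pi}e^{-im\theta}(\cH_\perp b)\circ\varphi_t\,d\theta
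=\int_0^{2\pi}e^{-im\theta}\,r\,B\,d\theta,\qquad
r=im\,\frac{1-\dot j}{j}+\frac{\partial_\theta j}{j^2}.
\]
By (\ref{taylor}), $r$ is smooth up to $t=0$. Now integrate in $t$ and use $B=f(\gamma)\dot\gamma^m$, where $\dot\gamma$ is regarded as a complex number. We obtain $U_m=f+Kf$ with
\[
Kf(z)=\int_0^{2\pi}\!\!\int_0^{\tau}Q(z,\theta,t)\,f(\gamma(z,\theta,t))\,dt\,d\theta,
\qquad Q=-\frac{i}{2\pi}\,\xi^{-m}\,\dot\gamma^m\,r .
\]
The function $Q$ is smooth for $0\le t\le\tau$.

Take a smooth function $\beta$ with $\beta(t)=1$ for $t\le1/2$ and $\beta(t)=0$ for $t\ge1$. Let $\varepsilon>0$ be smaller than the distance from $\operatorname{supp}\chi$ to $\partial N$. Write $K=K'+K''$ by inserting the factors $\beta(t/\varepsilon)$ and $1-\beta(t/\varepsilon)$ in the integral.

In $K'$ the integration is over $0\le t\le\varepsilon$. Differentiating up to three times in $z$ under the integral sign, we see that $\chi K'$ has norm $O(\varepsilon)$ on $E$.

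In $K''$ we substitute $y=\gamma(z,\theta,t)$. This gives
\[
K''f(z)=\int_N k(z,y)f(y)\,dA(y),\qquad k=\big(1-\beta(t/\varepsilon)\big)\,Q/j .
\]
The kernel $k$ is smooth on $N^\circ\times N^\circ$, because it vanishes near the diagonal and $(t,\theta)$ depends smoothly on $(z,y)$ off the diagonal. Hence $\chi K''$ maps $E$ boundedly into $E\cap C^4$, and it is compact on $E$ by the Arzel\`a--Ascoli theorem. Letting $\varepsilon\to0$ shows that $\chi K$ is a norm limit of compact operators.
\end{proof}

Let $\cP_m\subset\C[z]$ be the linear space of polynomials that are equal to $u_m$ for some $u\in\cA_m(g)$.

\begin{lemma}\label{codim}
The space $\cP_m$ has finite codimension in $\C[z]$.
\end{lemma}

\begin{proof}
By Lemma \ref{compact} and Riesz's theorem, the range of $\Id+\chi K$ has finite codimension in $E$. So the polynomials $P$ for which $\chi P$ lies in this range form a subspace of finite codimension in $\C[z]$. We show that each of them belongs to $\cP_m$.

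Choose $f\in E$ with $f+\chi Kf=\chi P$. The corresponding function $U$ has $U_m=P$ on $M$. Define
\[
u=\sum_{k\ge0}U_{m+2k}\,\xi^{m+2k}.
\]
The series converges in $C^1(\Omega(M))$, and
\[
\cH u=\eta_-(P\xi^m)+\sum_{k\ge0}\Big[\eta_+\big(U_{m+2k}\,\xi^{m+2k}\big)+\eta_-\big(U_{m+2k+2}\,\xi^{m+2k+2}\big)\Big].
\]
The first term vanishes by (\ref{modes}), since $P$ is holomorphic. By (\ref{modes}) again, the $k$-th bracket is the term of degree $m+2k+1$ in the Fourier series of $\cH U$, which vanishes by (\ref{transport}). Thus $u\in\cA_m(g)$ and $u_m=P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{exist}]
If $u\in\cA_0(g)$ and $v\in\cA_m(g)$, then $uv\in\cA_m(g)$ and $(uv)_m=u_0v_m$. Hence $\cP_0\cP_m\subset\cP_m$, and multiplication defines a linear map
\[
\cP_0\longrightarrow\operatorname{End}\big(\C[z]/\cP_m\big).
\]
By Lemma \ref{codim}, the space on the left has infinite dimension and the space on the right has finite dimension. So the kernel contains some $p\ne0$. This means that $p\,\C[z]\subset\cP_m$.
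\end{proof}

\section{Scattering relation and moments}

\begin{proof}[Proof of Lemma \ref{scat}]
The length of a boundary arc is the supremum of the sums $\sum d_g(x_k,x_{k+1})$ over its partitions, so it is determined by the boundary distances.

Write $d(s,s')$ for the distance between two distinct boundary points. The geodesic from $s$ to $s'$ starts with an inward vector $(s,\vartheta)$ and ends with an outward vector $(s',\vartheta')$. By simplicity and (a), the maps $(s,s')\mapsto(s,\vartheta)$ and $(s,s')\mapsto(s',\vartheta')$ are diffeomorphisms from $\{s\ne s'\}$ onto the inward and the outward vectors respectively. The first variation formula gives
\[
\cos\vartheta=-\partial_sd,\qquad \cos\vartheta'=\partial_{s'}d .
\]
So $d$ determines both maps, and with them $\alpha_g:(s,\vartheta)\mapsto(s',\vartheta')$. Differentiating these two relations, we find
\[
|\sin\vartheta|\,ds\,d\vartheta=|\partial_s\partial_{s'}d|\,ds\,ds'=|\sin\vartheta'|\,ds'\,d\vartheta' .\qedhere
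\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{moment}]
Restrict $u$ and $v$ to the boundaries of their circle bundles. Regard both as functions of $(s,\vartheta)$, and let $G=uv$. Each factor is invariant under the scattering relation of its own metric. The two relations coincide, so $G\circ\alpha=G$ for $\alpha=\alpha_{g_1}=\alpha_{g_2}$. By Lemma \ref{scat}, $\alpha$ takes the set $\{\sin\vartheta>0\}$ onto $\{\sin\vartheta<0\}$ and preserves $|\sin\vartheta|\,ds\,d\vartheta$. Therefore
\begin{equation}\label{flux}
\int_0^L\!\!\int_{-\pi}^{\pi}G(s,\vartheta)\sin\vartheta\,d\vartheta\,ds=0 .
\end{equation}

The unit vector $(s,\vartheta)$ is represented by the complex number $z'(s)e^{i\vartheta}$ for $g_1$, and by $w'(s)e^{i\vartheta}$ for $g_2$. Multiplying the series of $u$ and $v$, we get
\[
G=u_0\,v_1\,w'(s)\,e^{i\vartheta}+\sum_{k\ge2}G_k(s)\,e^{ik\vartheta}.
\]
The integral of $e^{ik\vartheta}\sin\vartheta$ over $[-\pi,\pi]$ is $i\pi$ for $k=1$ and $0$ for $k\ge2$. Hence the left side of (\ref{flux}) equals $i\pi\int_{\partial M}u_0v_1\,dw$.
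\end{proof}

\section{The conformal map and the conformal factor}

\begin{proof}[Proof of Lemma \ref{circle}]
Condition (\ref{moments}) says that the negative Fourier coefficients of $Fh^l$ vanish. So $Fh^l$ extends to a function $F_l$ that is continuous on the closed disc and holomorphic inside. By the maximum principle, $|F_l|\le C=\max|F|$. For $l\ge1$ the identity $F_1^l=F_0^{l-1}F_l$ holds on the circle, and hence on the disc. Thus
\[
|F_1|\le C^{1/l}\,|F_0|^{1-1/l}.
\]
Letting $l\to\infty$ gives $|F_1|\le|F_0|$. Since $F_0\not\equiv0$, the quotient $F_1/F_0$ has only removable singularities and is bounded by $1$ in the open disc. Its radial limit is $h$ wherever $F\ne0$. By dominated convergence, the negative Fourier coefficients of $h$ vanish.

It follows that $h$ extends to a function $\Phi$, continuous on the closed disc and holomorphic inside. On the circle, $\Phi$ has modulus one and winding number one. By the argument principle it has exactly one zero $z_0$, which is simple. The quotient of $\Phi$ by $(z-z_0)/(1-\bar z_0z)$ has no zeros and has modulus one on the circle. By the maximum principle, applied to this quotient and to its reciprocal, it is constant.
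\end{proof}

\begin{proof}[Proof of Lemma \ref{factor}]
Let $\gamma$ be a $g$-geodesic joining boundary points $x$ and $y$. Then
\[
\int_\gamma1\,dt=d_g(x,y)=d_{\rho^2g}(x,y)\le\int_\gamma\rho\,dt .
\]
Santal\'o's formula for $g$ gives $\int_M(1-\rho)\,dA\le0$. Exchanging the two metrics replaces $\rho$ by $1/\rho$ and $dA$ by $\rho^2dA$, and gives $\int_M(\rho^2-\rho)\,dA\le0$. The sum of these two inequalities is
\[
\int_M(1-\rho)^2\,dA\le0 .
\]
Hence $\rho=1$.
\end{proof}

This completes the proof of Theorem \ref{main}.

\end{document}
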